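\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm0}{Theorem}
\newtheorem{cor0}[thm0]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem0}[thm0]{Remark}

\title{Alexander polynomials without pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible plane sextic with non-trivial Alexander polynomial is of torus type, as conjectured by Oka and proved by Degtyarev. We show that the analogous statement fails in degree $2N$ for every odd $N\geq5$, by constructing irreducible curves which have the Alexander module of a generic $(2,N)$ torus curve but are not of that torus type. We also determine all $n$ for which roots of order $n$ of Alexander polynomials of reduced plane curves always come from pencils: they are $2$, $3$, $4$ and $6$.
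\end{abstract}
\maketitle

\section*{Introduction}

Let $C=\{F=0\}\subset\PP^2$ be a reduced complex curve of degree $d$. Its Milnor fiber $M_C:=\{F=1\}\subset\CC^3$ is an unramified cyclic cover of $\PP^2\setminus C$, whose deck group is generated by the monodromy $h$, the multiplication by $e^{2\pi i/d}$. The \emph{Alexander polynomial} $\Delta_C(t)$ is the characteristic polynomial of $h$ on $H_1(M_C;\CC)$, see \cite{libgober,randell}. In this paper we ask whether the roots of $\Delta_C$ must be produced by pencils of curves.

We say that a root $\xi\neq1$ of $\Delta_C$ \emph{comes from a pencil} if there are a smooth projective curve $B$, an automorphism $\beta$ of $B$, and a dominant rational map $\rho:M_C\dashrightarrow B$ such that:
\begin{enumerate}[(i)]
\item $\rho\circ h=\beta\circ\rho$;
\item $\xi$ is an eigenvalue of $\beta$ on $H^1(B;\CC)$.
\end{enumerate}
Passing to the quotients, one obtains an orbifold pencil $\PP^2\dashrightarrow B/\langle\beta\rangle\cong\PP^1$, and the character sending each meridian of $C$ to $\xi$ is pulled back from its base. The basic case is that of a curve of \emph{torus type $(k,l)$}, that is, $F=G_1^k+G_2^l$ for some forms $G_1,G_2$ and integers $2\leq k\leq l$. Here $B$ is the completion of $\{x^k+y^l=1\}$. If $k,l$ are coprime, the complement of a generic such curve of degree $kl$ has fundamental group $\ZZ/k*\ZZ/l$, see \cite{zariski,oka}.

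Oka conjectured that an irreducible sextic with $\Delta_C\neq1$ is of torus type $(2,3)$, see \cite{eyral-oka}, and this was proved by Degtyarev \cite{degt1,degt2}. In arbitrary degree, the link between pencils and roots of order $2$ or $3$ goes back to de Franchis \cite{defranchis} and Comessatti \cite{comessatti}. Cogolludo and Libgober \cite{cl} related the roots of order $3$, $4$ and $6$ to elliptic orbifold pencils. The irreducible curves with two-dimensional Albanese image found by Tokunaga \cite{tokunaga} also lie in pencils.

In the opposite direction, Artal, Cogolludo and Libgober \cite{acl} constructed a cyclic multiple plane birational to the Jacobian of $y^2=x^5+1$. Chen, Lazarsfeld and Moretti \cite{clm} recently presented this Jacobian as a five-fold cyclic plane branched along a reduced union of five conics, which gives a root of order $5$ not coming from a pencil. To our knowledge, the question has remained open for irreducible curves, and for roots of large order. We answer it in both cases.

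\begin{thm0}\label{thm:main}
For every odd $N\geq5$ there is an irreducible curve $C\subset\PP^2$ of degree $2N$ with the following properties, where $G:=\pi_1(\PP^2\setminus C)$.
\begin{enumerate}[\rm(1)]
\item $\Delta_C(t)=(t^N+1)/(t+1)$ and $H_1(M_C;\ZZ)\cong\ZZ[t]/(\Delta_C)$. The groups $G$ and $\ZZ/2*\ZZ/N$ have isomorphic maximal metabelian quotients. In particular, $G$ surjects onto the dihedral group of order $2N$.
\item No root of $\Delta_C$ of order different from $6$ comes from a pencil.
\item If $C$ is of torus type $(k,l)$, or if $G$ surjects onto $\ZZ/k*\ZZ/l$ with $2\leq k\leq l$, then $(k,l)=(2,3)$ and $3\mid N$.
\end{enumerate}
Thus, if $3\nmid N$, then $C$ is of no torus type, and none of the $N-1$ roots of $\Delta_C$ comes from a pencil.
\end{thm0}

\begin{cor0}\label{cor:main}
For every prime $N\geq5$ there is a cyclic multiple plane $w^{2N}=F$, with $F$ irreducible of degree $2N$, whose smooth model has irregularity $(N-1)/2$ and admits no dominant rational map to a curve of positive genus.
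\end{cor0}

When reducible curves are allowed, every order can be decided.

\begin{thm0}\label{thm:orders}
For an integer $n\geq2$ the following are equivalent:
\begin{enumerate}[\rm(1)]
\item for every reduced plane curve $C$, every root of $\Delta_C$ of order $n$ comes from a pencil;
\item $n\in\{2,3,4,6\}$.
\end{enumerate}
For any other $n$ there is a counterexample of degree $\operatorname{lcm}(2,n)$.
\end{thm0}

\begin{rem0}
Our equations are explicit, and they satisfy an identity
\[
F=(r+s\sqrt q)^2+(p+\sqrt q)^N,
\]
where $p,q,r,s$ are forms. Hence the curves acquire two torus decompositions on the double plane branched along $q=0$. The covering involution exchanges them, and the Milnor fiber maps to the symmetric square of $y^2+x^N=1$ instead of mapping to that curve. We do not know whether every root of large order comes from a pencil on $\PP^2$ or on a double plane. We also do not treat irreducible curves with roots of order $n\not\equiv2\bmod4$.
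\end{rem0}

\section{Preliminaries}

\subsection{Cyclic multiple planes}\label{ss:cyclic}
\mbox{}

Since $F$ is reduced, the surface $\{w^d=F\}\subset\PP^3$ is normal. Let $X_C$ be its minimal resolution. It contains $M_C$ as a Zariski open set, and $h$ extends to an automorphism of $X_C$. A subscript $\xi$ will denote the $\xi$-eigenspace of $h$. The two statements of this subsection are essentially known, see \cite{defranchis,comessatti,libgober,cl}. We include proofs because we need them with no restriction on the singularities.

\begin{lem}\label{lem:pure}
The restriction $H^1(X_C;\CC)\to H^1(M_C;\CC)$ is injective. It is an isomorphism on $\xi$-eigenspaces for all $\xi\neq1$.
\end{lem}

\begin{proof}
Let $D_i$ be the irreducible components of $X_C\setminus M_C$. There is an equivariant exact sequence with complex coefficients
\begin{equation}\label{eq:gysin}
0\to H^1(X_C)\to H^1(M_C)\to\bigoplus_i\CC D_i\to H^2(X_C)\to H^2(M_C).
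\end{equation}
Each non-exceptional $D_i$ lies over $w=0$ and is preserved by $h$. Hence an eigenvector in $\bigoplus\CC D_i$ with eigenvalue $\xi\neq1$ involves only exceptional curves. Their intersection matrix is negative definite, so their classes in $H^2(X_C)$ are independent.
\end{proof}

\begin{prop}\label{prop:elliptic}
Every root $\xi$ of $\Delta_C$ of order $n\in\{2,3,4,6\}$ comes from a pencil.
\end{prop}

\begin{proof}
Suppose first that there are linearly independent holomorphic $1$-forms $\omega,\omega'$ on $X_C$ with eigenvalues $\xi,\bar\xi$. The $2$-form $\omega\wedge\omega'$ is invariant, so it vanishes because $X_C/\langle h\rangle$ is rational. By the Castelnuovo--de Franchis theorem, both forms are pulled back by a fibration $\rho:X_C\to B$ with connected fibers. Its fibers are tangent to $\ker\omega$, so $h$ permutes them. Then $\rho$ satisfies (i) and (ii).

Suppose now that there is no such pair. Let $\Phi_n$ be the cyclotomic polynomial and let $A:=\Alb(X_C)/\Phi_n(h)\Alb(X_C)$. By Lemma~\ref{lem:pure}, $A\neq0$. The map $X_C\to A$ is equivariant for an affine automorphism of $A$. This automorphism has a fixed point, since $1$ is not an eigenvalue of its linear part, and we take that point as the origin.

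If $n=2$, our assumption gives $\dim A=1$, and we take $B=A$. If $n>2$, it implies that $h$ acts on the tangent space of $A$ as one of the scalars $\xi,\bar\xi$. The lattice of $A$ is then a free module over the principal ideal domain $\ZZ[\xi]$, so $A$ is equivariantly a power of $B=\CC/\ZZ[\xi]$. The image of $X_C$ generates $A$, so the projection to any factor gives the required map.
\end{proof}

\subsection{Symmetric squares}
\mbox{}

From now on we fix $N\geq5$, not necessarily odd, and we put
\[
\zeta:=e^{2\pi i/N},\qquad g:=\lfloor (N-1)/2\rfloor .
\]
Let $\Gamma$ be the smooth completion, of genus $g$, of $\Gamma^\circ:=\{y^2+x^N=1\}$. It has automorphisms $\iota(x,y):=(x,-y)$ and $\sigma(x,y):=(\zeta x,y)$. Let $S:=\Sym^2\Gamma$ and let $\pi:\Gamma\times\Gamma\to S$ be the quotient map. For an automorphism $\tau\neq1$ of $\Gamma$ we consider the irreducible curve
\[
D_\tau:=\{P+\tau P\mid P\in\Gamma\}\subset S.
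\]

For any $P_0\in\Gamma$, the map $P\mapsto P+P_0$ induces an isomorphism $H_1(\Gamma;\ZZ)\cong H_1(S;\ZZ)$, compatible with the automorphisms of $\Gamma$. The holomorphic $1$-forms on $S$ correspond to the forms $\omega(P_1)+\omega(P_2)$ on $\Gamma\times\Gamma$, where $\omega\in H^0(\Gamma,\Omega^1)$. See \cite{macdonald} for both facts.

\begin{lem}\label{lem:wedge}
Let $C$ be a reduced plane curve such that $b_1(X_C)=2g$ and there is a dominant rational map $X_C\dashrightarrow S$. Then:
\begin{enumerate}[\rm(1)]
\item two linearly independent holomorphic $1$-forms on $X_C$ have non-zero wedge product;
\item $X_C$ has no dominant rational map to a curve of genus at least $2$;
\item a root of $\Delta_C$ which comes from a pencil has order $2$, $3$, $4$ or $6$.
\end{enumerate}
\end{lem}

\begin{proof}
The pull-back of holomorphic forms from $S$ to $X_C$ is injective, and for $1$-forms it is bijective by the hypothesis on $b_1$. It is therefore enough to prove (1) on $S$. The wedge product of the forms attached to $\omega$ and $\omega'$ is
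\[
\omega(P_1)\wedge\omega'(P_2)-\omega'(P_1)\wedge\omega(P_2).
\]
It vanishes identically only if $\omega'/\omega$ is constant. This proves (1), and (2) follows by pulling back two independent $1$-forms from the curve.

In (3) the curve $B$ must then have genus one. The eigenvalues of its automorphisms on $H^1(B;\CC)$ have order $1$, $2$, $3$, $4$ or $6$.
\end{proof}

We will use the coordinates of Jacobi and Mumford on $S$, see \cite[Chapter IIIa, \S1]{mumford}. Define $T,U\in\ZZ[p,q]$ by
\[
(p+\sqrt q)^N=T+U\sqrt q,
\]
and let
\[
W:=\{(p,q,r,s)\in\CC^4\mid 2rs+U=0,\quad r^2+qs^2+T=1\}.
\]

\begin{lem}\label{lem:mumford}
There is an isomorphism $W\cong\Sym^2\Gamma^\circ\setminus D_\iota$. For $q\neq0$ it sends $(p,q,r,s)$ to the sum of the two points $(p\pm\sqrt q,\ r\pm s\sqrt q)$. In particular, $W$ is a smooth irreducible surface.
\end{lem}

\begin{proof}
We view $\Sym^2\Gamma^\circ$ as the Hilbert scheme of subschemes of length two of $\Gamma^\circ$. The function $x$ embeds such a subscheme in the line unless the subscheme is a fiber of $x$, that is, a point of $D_\iota$.

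The subschemes of length two of $\CC^2$ which are embedded by $x$ form a chart $\CC^4$ of the Hilbert scheme of $\CC^2$, with ideals
\[
\bigl((x-p)^2-q,\ y-r-s(x-p)\bigr).
\]
Modulo this ideal, $y^2+x^N-1$ equals $(r^2+qs^2+T-1)+(2rs+U)(x-p)$. Hence the equations of $W$ express that the subscheme lies in $\Gamma^\circ$.
\end{proof}

\subsection{Weighted homogeneous polynomials}
\mbox{}

Let $f$ be a weighted homogeneous polynomial of degree $d$. The monodromy of the smooth variety $\{f=1\}$ multiplies a variable of weight $w$ by $e^{2\pi iw/d}$. In order to remove the weights we need two known results.

The first one is \cite[Lemma 1.5]{nori}. Let $Y\to Z$ be a dominant morphism of smooth connected varieties with connected general fiber $Y_z$. If every fiber has a reduced component, then
\[
\pi_1(Y_z)\to\pi_1(Y)\to\pi_1(Z)\to1
\]
is exact. The second one is the Zariski--Lefschetz theorem \cite{hamm-le}. If $H\subset\PP^m$ is a hypersurface and $L$ is a generic plane, then $\pi_1(L\setminus H)\to\pi_1(\PP^m\setminus H)$ is an isomorphism.

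\begin{lem}\label{lem:weights}
Let $f(z_1,z_2,z_3)$ be weighted homogeneous of degree $d$, with $\wt z_i=i$. Assume that $V:=\{f=1\}$ is irreducible. Then there are forms $Z_i$ of degree $i$ in three variables such that, for $F:=f(Z_1,Z_2,Z_3)$, the surface $M:=\{F=1\}$ is connected and the map
\[
(Z_1,Z_2,Z_3):M\to V
\]
is surjective, commutes with the monodromies, and induces an isomorphism of fundamental groups.
\end{lem}

\begin{proof}
Consider the map $\Psi:\CC^7\to\CC^3$ given by
\[
\Psi(v):=(v_0,\ v_1^2+v_2^2+v_3^2,\ v_4^3+v_5^3+v_6^3).
\]
It is flat, with reduced irreducible fibers. The polynomial $\hat f:=f\circ\Psi$ is homogeneous of degree $d$, so $\hat V:=\{\hat f=1\}=\Psi^{-1}(V)$ is smooth and irreducible.

A general point of $V$ has $z_2z_3\neq0$, since $V$ is not a coordinate plane. The fiber over it is the product of the Milnor fibers of two isolated surface singularities, hence it is simply connected \cite[Theorem 6.5]{milnor}. By Nori's lemma, $\pi_1(\hat V)\cong\pi_1(V)$.

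Let $Z_1,Z_2,Z_3$ be the restrictions of the components of $\Psi$ to a generic three-dimensional subspace, and let $L\subset\PP^6$ be the corresponding plane. The surface $M$ is the part lying over $L$ of the unramified cover $\hat V\to\PP^6\setminus\{\hat f=0\}$. By the Zariski--Lefschetz theorem, $M$ is connected and $\pi_1(M)\cong\pi_1(\hat V)$.

Finally, $\{\Psi=0\}\subset\PP^6$ has codimension three, so it misses $L$. Therefore $(Z_1,Z_2,Z_3):\CC^3\to\CC^3$ is finite and surjective. It commutes with the monodromies because $\deg Z_i=\wt z_i$.
\end{proof}

\section{Certain Milnor fibers inside symmetric squares}\label{sec:construction}

We will solve the first equation of $W$ by polynomials in three variables. The second equation will then define a Milnor fiber.

Put $x_1:=p+\sqrt q$ and $x_2:=p-\sqrt q$. Then
\[
U=\frac{x_1^N-x_2^N}{x_1-x_2}=\prod_{j=1}^{N-1}(x_1-\zeta^jx_2).
\]
Grouping the factors $j$ and $N-j$ gives $U=u_1\cdots u_m$, where $m:=\lfloor N/2\rfloor$,
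\[
u_j:=(2-c_j)p^2+(2+c_j)q,\qquad c_j:=\zeta^j+\zeta^{-j}\qquad(1\leq j\leq g),
\]
and $u_m:=2p$ if $N$ is even, in which case $m=g+1$. The numbers $c_j$ are distinct and different from $-2$. Therefore
\begin{equation}\label{eq:two}
u_i=u_j=0\ \text{ with } i\neq j\quad\Longrightarrow\quad p=q=0.
\end{equation}
We also have
\begin{equation}\label{eq:norm}
T^2-qU^2=(p^2-q)^N.
\end{equation}
Each $u_j$ is irreducible and is not proportional to $p^2-q$. Hence $T$ and $U$ are coprime.

We take independent variables $a,b,p$, and we define $q\in\CC[a,b,p]$ by the equation $u_1(p,q)=ab$. Let $d:=\operatorname{lcm}(2,N)$. We choose weights and a subset $J\subset\{2,\dots,m\}$ as follows.
\begin{itemize}
\item If $N$ is odd, let $e:=\lfloor N/4\rfloor$ and $J:=\{2,\dots,e+1\}$. Put $\wt p=2$, $\wt a=N-4e$ and $\wt b=4-\wt a$. The three weights are $1,2,3$ in some order.
\item If $N$ is even, let $J$ consist of $2,\dots,\lfloor g/2\rfloor+1$, together with $m$ when $g$ is odd. Put $\wt a=\wt b=\wt p=1$.
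\end{itemize}
In both cases $2\in J$. Let $J':=\{2,\dots,m\}\setminus J$ and
\[
U_1:=\prod_{j\in J}u_j,\qquad U_2:=\prod_{j\in J'}u_j,\qquad r:=aU_1,\qquad s:=-\tfrac12\,bU_2 .
\]
Then $2rs+U=0$ identically. We define
\begin{equation}\label{eq:f}
f:=r^2+qs^2+T\in\CC[a,b,p],\qquad V:=\{f=1\}\subset\CC^3.
\end{equation}
The polynomials $p,q,r,s$ are weighted homogeneous of degrees $d/N$, $2d/N$, $d/2$ and $d/2-d/N$, respectively. Hence $f$ is weighted homogeneous of degree $d$.

\begin{lem}\label{lem:reduced}
The polynomial $f$ is square-free.
\end{lem}

\begin{proof}
In the ring $\CC[a^{\pm1},b,p]=\CC[a^{\pm1},p,q]$ we have
\[
a^2f=U_1^2\,a^4+T\,a^2+\tfrac14\,q\,u_1^2U_2^2 .
\]
As a quadratic polynomial in $a^2$, this has non-zero constant term, and its discriminant $T^2-qU^2$ is non-zero by \eqref{eq:norm}. Hence it has four distinct roots as a polynomial in $a$ over $\CC(p,q)$. Its coefficients have no common factor, since $T$ and $U_1$ are coprime.

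Thus $a$ is the only possible multiple factor of $f$. At the point $(a,b,p)=(0,0,1)$ we have $r=s=U=0$ and $q\neq1$, so $f=T\neq0$ there by \eqref{eq:norm}. Hence $a$ does not divide $f$.
\end{proof}

\begin{prop}\label{prop:open}
The map $\varphi:=(p,q,r,s):V\to W\subset S$ is an open immersion. It identifies the monodromy of $V$ with the automorphism of $S$ induced by $\iota\sigma$. If $N$ is odd and $\infty$ is the only point of $\Gamma\setminus\Gamma^\circ$, then
\[
S\setminus\varphi(V)=(\infty+\Gamma)\cup D_\iota\cup D_{\tau_2}\cup\dots\cup D_{\tau_g},
\]
where $\tau_j:=\sigma^j$ for $j\in J$ and $\tau_j:=\iota\sigma^j$ for $j\in J'$.
\end{prop}

\begin{proof}
Consider the closed subsets of $W$
\[
E_j:=\{u_j=s=0\}\quad(j\in J),\qquad E_j:=\{u_j=r=0\}\quad(j\in J'),
\]
and let $W^\circ$ be the complement of their union. We show that $\varphi$ is an isomorphism onto $W^\circ$.

The functions $p$ and $q$ have no common zero on $V$. Indeed, at such a point $U_1=0$ because $J\neq\emptyset$, hence $r=0$ and $f=0$. By \eqref{eq:two}, at most one of $u_1,\dots,u_m$ vanishes at each point of $V$. If $u_j=0$ with $j\in J$, then $ab=u_1\neq0$ and $U_2\neq0$, so $s\neq0$. If $u_j=0$ with $j\in J'$, then $ab\neq0$ and $U_1\neq0$, so $r\neq0$. Therefore $\varphi(V)\subset W^\circ$.

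On the irreducible surface $W$ we have $-2rs=u_1U_1U_2\not\equiv0$. We can thus define rational functions
\[
a:=\frac r{U_1}=-\frac{u_1U_2}{2s},\qquad b:=-\frac{2s}{U_2}=\frac{u_1U_1}{r}.
\]
On $W^\circ$ the functions $U_1$ and $s$ have no common zero, and neither have $U_2$ and $r$. Hence $a$ and $b$ are regular on $W^\circ$. They satisfy $ab=u_1$, $r=aU_1$ and $s=-\frac12bU_2$. It follows that $(a,b,p)$ is a morphism $W^\circ\to V$ inverse to $\varphi$.

According to the weights, the monodromy acts by
\[
(p,q,r,s)\mapsto(\zeta p,\ \zeta^2q,\ -r,\ -\zeta^{-1}s).
\]
It sends the points $(p\pm\sqrt q,\ r\pm s\sqrt q)$ to their images under $\iota\sigma$.

Let now $N$ be odd, so that $m=g$. By Lemma~\ref{lem:mumford}, $S\setminus W=(\infty+\Gamma)\cup D_\iota$. The only points of $W$ with $p=q=0$ are the divisors $2(0,\pm1)$, and they belong both to $E_2$ and to $D_{\tau_2}$. Take any other point $(x_1,y_1)+(x_2,y_2)$ of $W$. The equation $u_j=0$ means that $x_1=\zeta^{\pm j}x_2$, and it forces $q\neq0$. Then $s=0$ means $y_1=y_2$, and $r=0$ means $y_1=-y_2$. Thus the point lies in $E_j$ if and only if it lies in $D_{\tau_j}$.
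\end{proof}

Removing curves from a surface can enlarge its first homology group. For $N$ odd this does not happen here, not even by torsion. The reason is that no curve has been removed for the index $j=1$.

\begin{prop}\label{prop:homology}
If $N$ is odd, then $\varphi_*:H_1(V;\ZZ)\to H_1(S;\ZZ)$ is an isomorphism. With $t$ acting as the monodromy,
\[
H_1(V;\ZZ)\cong\ZZ[t]\Big/\Bigl(\frac{t^N+1}{t+1}\Bigr).
\]
\end{prop}

\begin{proof}
Put $H:=H_1(\Gamma;\ZZ)=H_1(\Gamma^\circ;\ZZ)$. The curve $\Gamma^\circ$ is the Milnor fiber of $y^2+x^N$. By Pham's description of such fibers \cite[\S9]{milnor}, $\iota$ acts on $H$ as $-1$ and
\begin{equation}\label{eq:pham}
H\cong\ZZ[\sigma]/(1+\sigma+\dots+\sigma^{N-1}).
\end{equation}
Since $t=\iota\sigma=-\sigma$ on $H\cong H_1(S;\ZZ)$, the second assertion follows from the first one.

The curve $S\setminus\varphi(V)$ has $g+1$ irreducible components. The homology sequence of the pair $(S,\varphi(V))$ and Lefschetz duality give an exact sequence
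\[
H_2(S;\ZZ)\xrightarrow{\ \lambda\ }\ZZ^{g+1}\to H_1(V;\ZZ)\to H_1(S;\ZZ)\to0,
\]
where $\lambda$ records the intersection numbers with $\infty+\Gamma$, $D_\iota$, $D_{\tau_2},\dots,D_{\tau_g}$. We have to prove that $\lambda$ is onto.

The map $\pi$ is ramified only along the diagonal. Hence $\pi^*(\infty+\Gamma)$ is the sum of one fiber of each projection, $\pi^*D_\iota$ is the graph of $\iota$, and $\pi^*D_{\tau_j}$ is the sum of the graphs of $\tau_j$ and $\tau_j^{-1}$. By the projection formula, the first coordinate of $\lambda(\pi_*[\{P\}\times\Gamma])$ is $1$.

For $\alpha,\alpha'\in H$, the first coordinate of $\lambda(\pi_*(\alpha\times\alpha'))$ is $0$. Up to signs independent of $\alpha,\alpha'$, the other coordinates are
\[
\alpha\cdot\alpha',\qquad \bigl((\sigma^j+\sigma^{-j})\alpha\bigr)\cdot\alpha'\quad(2\leq j\leq g).
\]
It is enough to show that the homomorphism $H\otimes H\to\ZZ^g$ given by these $g$ bilinear forms is onto.

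If it is not, the forms are linearly dependent modulo some prime $\ell$. The intersection form on $H$ is unimodular, so there is a non-trivial combination
\[
\theta=n_0+\sum_{j=2}^{g}n_j(\sigma^j+\sigma^{-j}),\qquad n_j\in\FF_\ell,
\]
which acts as zero on $H/\ell H$. By \eqref{eq:pham}, $\theta$ is a multiple of $1+\sigma+\dots+\sigma^{N-1}$ in $\FF_\ell[\sigma]/(\sigma^N-1)$, so its $N$ coefficients are equal. The coefficient of $\sigma$ in $\theta$ is zero. Hence all the $n_j$ vanish, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $N\geq5$ be odd. By Proposition~\ref{prop:open}, $V$ is irreducible, so Lemma~\ref{lem:weights} applies to the polynomial \eqref{eq:f}. We obtain a form $F$ of degree $2N$ in three variables. The surface $M=\{F=1\}$ is connected and dominates $S$. By Proposition~\ref{prop:homology},
\[
H_1(M;\ZZ)\cong H\cong\ZZ[t]/(\Delta),\qquad \Delta:=\frac{t^N+1}{t+1}.
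\]

Let $C:=\{F=0\}$. The space $H_1(\PP^2\setminus C;\QQ)$ is the invariant part of $H_1(M;\QQ)$, which is zero because $\Delta(1)=1$. Hence $C$ has a single irreducible component, and $F$ is a power of an irreducible form. The exponent is the number of connected components of $M$. Thus $F$ is irreducible, $M=M_C$ and $\Delta_C=\Delta$.

\medskip
\noindent\emph{Proof of} (1). We have $G/G'\cong\ZZ/2N$ and $G'=\pi_1(M_C)$. Hence $G/G''$ is an extension of $\ZZ/2N$ by $H$, with a generator acting as $\iota\sigma$.

On the other hand, $\ZZ/2*\ZZ/N$ is the orbifold fundamental group of $\Gamma^\circ/\langle\iota,\sigma\rangle$, which is an affine line with two cone points of orders $2$ and $N$. Its commutator subgroup is $\pi_1(\Gamma^\circ)$. Its maximal metabelian quotient is therefore an extension of $\langle\iota\sigma\rangle\cong\ZZ/2N$ by the same module $H$.

The group $H^2(\ZZ/2N;H)$ is a quotient of the module of invariants of $H$, which is zero. Both extensions are thus isomorphic to $H\rtimes\ZZ/2N$. Since $\Delta(-1)=N$, setting $t=-1$ gives an epimorphism from this group onto $\ZZ/N\rtimes\ZZ/2$.

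\medskip
\noindent\emph{Proof of} (2). The surface $X_C$ dominates $S$, so $b_1(X_C)\geq2g$. By Lemma~\ref{lem:pure}, $b_1(X_C)\leq b_1(M_C)=2g$. Hence
\begin{equation}\label{eq:h1}
H^1(M_C;\CC)=H^1(X_C;\CC)
\end{equation}
and Lemma~\ref{lem:wedge} applies. The roots of $\Delta$ have orders $2N'$, where $N'>1$ divides $N$. The only such order in $\{2,3,4,6\}$ is $6$.

\medskip
\noindent\emph{Proof of} (3). Suppose that $F=G_1^k+G_2^l$. Since $F$ is irreducible, $k$ and $l$ are coprime divisors of $2N$, and $G_1^k/F$ is not constant. Then $(G_1,G_2)$ is a dominant map from $M_C$ to the curve $x^k+y^l=1$, of genus $(k-1)(l-1)/2$. By Lemma~\ref{lem:wedge}(2), $(k,l)=(2,3)$, and so $3\mid N$.

Suppose now that $G$ surjects onto $\ZZ/k*\ZZ/l$. Abelianizing, we see again that $k$ and $l$ are coprime divisors of $2N$. The group $G'=\pi_1(M_C)$ surjects onto the commutator subgroup of $\ZZ/k*\ZZ/l$, which is free of rank $(k-1)(l-1)$. The first cohomology of this free group gives a subspace
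\[
\Lambda\subset H^1(M_C;\CC),\qquad\dim\Lambda=(k-1)(l-1).
\]
It is stable under $h$ and under complex conjugation, and the cup product of $M_C$ vanishes on it.

The eigenvalues of $h$ are simple. By \eqref{eq:h1}, $\Lambda$ is then a sum of eigenlines, each contained in $H^{1,0}(X_C)$ or in $H^{0,1}(X_C)$. Conjugation shows that exactly half of them lie in $H^{1,0}(X_C)$.

If $(k,l)\neq(2,3)$, it follows that $\Lambda$ contains two independent holomorphic $1$-forms. By Lemma~\ref{lem:wedge}(1), their product is a non-zero class of type $(2,0)$ on $X_C$, and it restricts to zero on $M_C$. This contradicts \eqref{eq:gysin}, which says that the kernel of the restriction is spanned by classes of curves, of type $(1,1)$. Hence $(k,l)=(2,3)$ and $3\mid N$. \qed

\section{Irrational pencils and orders of roots}

Recall that the forms $x^{j-1}dx/y$, $1\leq j\leq g$, are a basis of $H^0(\Gamma,\Omega^1)$. The automorphism $\sigma$ multiplies the $j$-th one by $\zeta^j$, and $\iota\sigma$ multiplies it by $-\zeta^j$.

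\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $N\geq5$ be prime and let $C$ be the curve constructed above. We have seen that $X_C$ dominates $S$ and has irregularity $g=(N-1)/2$. Hence $\Alb(X_C)$ is isogenous to the Jacobian of $\Gamma$.

This Jacobian has complex multiplication by $\QQ(\zeta)$, with type $\{1,\dots,g\}\subset(\ZZ/N)^*$. If multiplication by $\nu$ preserves this set, it fixes the sum $(N^2-1)/8$ of its elements, which is a unit modulo $N$. So $\nu=1$. The type is therefore primitive and the Jacobian is simple, see \cite[\S8.2]{shimura}.

As $g\geq2$, the surface $X_C$ does not dominate an elliptic curve. Curves of higher genus are excluded by Lemma~\ref{lem:wedge}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Proposition~\ref{prop:elliptic} shows that (2) implies (1).

Let $n\geq2$ with $n\notin\{2,3,4,6\}$, and put $N:=\operatorname{lcm}(2,n)\geq8$. Since $N$ is even, the polynomial \eqref{eq:f} is an ordinary form of degree $N$. It defines a reduced curve $C$ by Lemma~\ref{lem:reduced}.

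By Proposition~\ref{prop:open}, $M_C=V$ is a Zariski open subset of $S$, and the monodromy is induced by $\iota\sigma$. Hence $H^1(\Gamma;\CC)\cong H^1(S;\CC)$ embeds equivariantly in $H^1(M_C;\CC)$. The eigenvalues on this subspace are $-\zeta^{\pm j}$, $1\leq j\leq N/2-1$. These are all the $N$-th roots of unity other than $\pm1$. In particular, every primitive $n$-th root of unity is a root of $\Delta_C$.

The surface $X_C$ is birational to $S$, so Lemma~\ref{lem:wedge}(3) applies. None of these roots of order $n$ comes from a pencil.
\end{proof}

\section{Examples}

\begin{exmple}
Let $N=5$. Then $U=(q+(5-2\sqrt5)p^2)(q+(5+2\sqrt5)p^2)$. After rescaling $a$, the construction gives $q=ab-(5-2\sqrt5)p^2$ and
\[
f=a^2\bigl(ab+4\sqrt5\,p^2\bigr)^2+\tfrac14\,qb^2+p^5+10p^3q+5pq^2 .
\]
Replace $a,p,b$ by forms of degrees $1,2,3$ as in Lemma~\ref{lem:weights}. The result is an irreducible curve of degree $10$ with Alexander polynomial $t^4-t^3+t^2-t+1$, which is of no torus type. Here $S$ is birational to the abelian surface studied in \cite{acl,clm}. For $N\geq7$ the surface $S$ is of general type.
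\end{exmple}

\begin{exmple}
Let $N=6$. Then $ab=p^2+3q$, $J=\{2\}$ and
\[
f=(a^2+q)\bigl((3p^2+q)^2+b^2p^2\bigr),
\]
a union of three conics. The roots furnished by $H^1(\Gamma;\CC)$ have orders $3$ and $6$. By Proposition~\ref{prop:elliptic} they come from pencils, and by Lemma~\ref{lem:wedge}(2) the corresponding curves $B$ are elliptic.
\end{exmple}

\begin{exmple}
Let $N=8$. Then $ab=(2-\sqrt2)p^2+(2+\sqrt2)q$, $J=\{2,4\}$ and
\[
f=(a^2+q)\Bigl(16p^2(p^2+q)^2+\tfrac14\,b^2\bigl((2+\sqrt2)p^2+(2-\sqrt2)q\bigr)^2\Bigr).
\]
This is the union of a conic and two cubics. Its Alexander polynomial is divisible by $(t^2+1)(t^4+1)$. The roots of $t^2+1$ come from a pencil, while those of $t^4+1$ do not.
\end{exmple}

\end{document}
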